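# Instability of dipole vector solitons near the end frequency in a saturable nonlinear medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the existence and stability of dipole vector solitons in a saturable medium in (2+1) dimensions, when the ratio $\lambda$ of the two frequencies is close to one. Yang and Pelinovsky conjectured that these solitons are linearly stable wherever they exist. We prove that the conjecture fails for every value of the saturation parameter. Dipole solitons exist for all $\lambda$ slightly below one, and *every* one of them has a real unstable eigenvalue. We also show that the dipoles of least action split into two distant fundamental solitons and undergo a symmetry-breaking instability, with growth rate at least of order $(1-\lambda)|\ln(1-\lambda)|^{1/2}$.

## I. Introduction

Two incoherent beams in a photorefractive crystal can trap each other, with one beam in the fundamental mode of the induced waveguide and the other in a dipole mode. Such dipole vector solitons were predicted in [1] and observed in [2]. They were found to be very robust, although the computations of [1] left room for unstable modes with small growth rates.

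Yang and Pelinovsky [3] constructed the dipoles by perturbation series near the cut-off frequency $\lambda_0(s)$ and showed that they are linearly stable there. They conjectured that stability persists up to the end frequency $\lambda=1$. Their evidence was a count of eigenvalues of negative energy, together with simulations for $s=0.5$ and $0.3\le\lambda\le0.85$. We know of no later proof or disproof.

Several related problems have been studied. Multi-hump vector solitons in one dimension were treated in [4] for saturable media and in [5,6] for cubic media. Symmetry breaking in a fixed double-well potential was analyzed in [7]. For distant solitons built from orthogonal functions, the competition between nonlinear attraction and the cost of orthogonality was identified in [8], where the attraction wins for subcubic powers. The same competition matters here, but in the plane the attraction loses by an algebraic factor.

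In this paper, we disprove the conjecture of [3]. First, we construct dipole solitons for $\lambda$ near one. Next, we show that a dipole without real unstable eigenvalues would have to consist of two, three or four distant humps on a line. Lastly, we prove that the first two configurations are unstable and that the third does not exist. No numerical input is used.

## II. Existence and structure of dipole solitons

The model is
$$
i\partial_zE_j+\Delta E_j+f(|E_1|^2+|E_2|^2)E_j=0,\qquad f(\rho)=\frac{\rho}{1+s\rho},\qquad j=1,2,
$$
with fixed $0<s<1$. For real $U=(u,w)\in H^2(\mathbb R^2)^2$ and $\lambda>0$, the fields $E_1=ue^{iz}$, $E_2=we^{i\lambda z}$ solve it if
$$
Hu=-u,\qquad Hw=-\lambda w,\qquad H=-\Delta-V,\qquad V=f(\rho),\quad \rho=u^2+w^2. \tag{1}
$$

A *dipole soliton* is a solution of (1) that is even in $y$, with $u$ even in $x$ and $w$ odd in $x$, such that $u>0$ everywhere and $w>0$ for $x>0$. The sign conditions say that $-1$ is the lowest eigenvalue of $H$, and that $-\lambda$ is its lowest eigenvalue on functions odd in $x$. These eigenvalues are simple and isolated in their classes. The sign conditions therefore persist along any continuous family with these parities and nonzero components, and in particular along the family of [3].

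We write $X=(x,y)$, $\epsilon=1-\lambda>0$, $P_u=\|u\|^2$ and $P_w=\|w\|^2$. Norms and inner products without a subscript are those of $L^2$. Let $F(\rho)=\int_0^\rho f$. The action $\int(|\nabla U|^2+u^2+\lambda w^2-F(\rho))$ of a solution equals
$$
\Phi(V)=\int F^*(V)\,dX,\qquad F^*(t)=\int_0^t\frac{t'\,dt'}{1-st'} .
$$
The function $F^*$ is strictly convex on $[0,1/s)$ and satisfies $F^*(t)\ge t^2/2$. We set it to $+\infty$ outside this interval.

Let $Q$ be the positive decaying solution of $\Delta Q+g(Q)=0$, where $g(t)=t(f(t^2)-1)$. Such a solution is radially decreasing about some point [9], which we take as the origin.

Uniqueness of $Q$ follows from McLeod's theorem [10]. That theorem requires $g'(0)<0$ and a single positive zero $t_*$ of $g$, with $g'(t_*)>0$. It also requires that, for each $t_0>t_*$, the function $\kappa tg'-(\kappa+2)g$ change sign only at $t_0$, from positive to negative, for some $\kappa>0$ depending continuously on $t_0$. Here this function equals
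$$
2t^3f'(t^2)\left[\kappa-\left(s(1-s)t^2+1-2s-t^{-2}\right)\right].
$$
The inner bracket is increasing and vanishes at $t_*$, so the theorem applies. We put
$$
V_Q=f(Q^2),\qquad P=\|Q\|^2,\qquad \gamma=P^{-1}\int f'(Q^2)Q^4 .
$$

**Theorem.** *For each $0<s<1$ there is $\lambda_*(s)<1$ such that, for $\lambda_*<\lambda<1$:*

*(a) dipole solitons exist, and the least action among them is attained;*

*(b) the linearized problem (14) has a real eigenvalue $\sigma>0$ at every dipole soliton.*

*(c) As $\lambda\to1$, the dipoles of least action consist of two humps $2^{-1/2}(Q,\pm Q)$ centered at $(\pm L,0)$. They satisfy*
$$
2L\sim\ln\frac1\epsilon,\qquad P_u-P_w\sim P\,\epsilon\ln\frac1\epsilon,
$$
*and they have an unstable eigenvalue with $\sigma^2\ge(\gamma+o(1))\,\epsilon^2\ln(1/\epsilon)$.*

### A. Basic relations

Let $G_\omega=K_0(\sqrt\omega|X|)/2\pi$ be the Green function of $-\Delta+\omega$, and let $\Gamma_\omega=-\partial_xG_\omega$. The kernel $\Gamma_\omega$ is odd, and positive for $x>0$.

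If $Hv=-\omega v$, we call $\omega$ the frequency of $v$. For a region $D$ we put $V_D=V1_D$ and $v_D=G_\omega*(V_Dv)$. For two eigenfunctions $v,v'$, the equality $\langle V_Dv,v'\rangle=\langle V_Dv',v\rangle$ and the resolvent identity give
$$
(\omega-\omega')\langle v_D,v'_D\rangle=\langle V_Dv',v-v_D\rangle-\langle V_Dv,v'-v'_D\rangle. \tag{2}
$$

Next, integrate $VU\cdot U_x=\frac12\partial_xF(\rho)$ over $D=\{x>c\}$, and write $u$ and $w$ through their Green functions. The interaction of $D$ with itself cancels because $\Gamma_\omega$ is odd. This gives the force balance
$$
\langle V_Du,\Gamma_1*(V_{D^c}u)\rangle+\langle V_Dw,\Gamma_\lambda*(V_{D^c}w)\rangle=\frac12\int F(\rho(c,y))\,dy. \tag{3}
$$

Finally, $H+1\ge\epsilon$ on functions odd in $x$. Testing with $\chi u$, where $\chi(x)$ is odd, bounded and Lipschitz, gives
$$
\epsilon\int\chi^2u^2\le\int\chi'^2u^2. \tag{4}
$$

### B. Existence

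We minimize over potentials, using concentration-compactness [11]. In this subsection $V$ denotes any potential with $\Phi(V)<\infty$. Let $e(V)$ be the bottom of the spectrum of $-\Delta-V$, and let $e_{\rm odd}(V)$ be the bottom on functions odd in $x$. Define
$$
S_\omega=\inf\{\Phi(V):e(V)\le-\omega\},
$$
$$
M_\lambda=\inf\{\Phi(V):V\text{ even in }x\text{ and }y,\ e(V)\le-1,\ e_{\rm odd}(V)\le-\lambda\}.
$$

*Compactness.* Suppose that $\Phi(V_n)$ is bounded, and that $v_n$ are normalized eigenfunctions with eigenvalues at most $-\omega_n\to-\omega<0$. They are bounded in $H^2$, and
$$
\omega_n\le\int V_nv_n^2\le\|V_n\|\,\|v_n\|_\infty .
$$
Hence there are points $X_n$ such that, along a subsequence, $v_n(\cdot+X_n)$ has a nonzero locally uniform limit. The weak limit of $V_n(\cdot+X_n)$ then has an eigenvalue at most $-\omega$. The functional $\Phi$ is weakly lower semicontinuous, and contributions from mutually diverging points add. In particular, $S_\omega$ is attained and $\liminf_{\lambda\to1}S_\lambda\ge S_1$.

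*Minimizers are solitons.* Let $V$ attain $M_\lambda$, and let $v_1,v_2$ be its normalized lowest even and odd eigenfunctions. Then $V$ also minimizes the convex functional $\Phi(V')$, over even $V'$, under the affine constraints
$$
\int V'v_1^2\ge\|\nabla v_1\|^2+1,\qquad \int V'v_2^2\ge\|\nabla v_2\|^2+\lambda .
$$
Both constraints are strict for $V'=V+\frac12(1/s-V)1_{|X|<1}$, which has finite $\Phi$. So Lagrange multipliers $\mu_1,\mu_2\ge0$ exist, and pointwise minimization gives $V=f(\mu_1v_1^2+\mu_2v_2^2)$. A constraint is an equality if its multiplier is positive. Thus $(\sqrt{\mu_1}v_1,\sqrt{\mu_2}v_2)$ solves (1).

The same argument with one constraint shows that $Q$ exists and that $S_1=\Phi(V_Q)$.

If $\mu_2=0$, then $V=V_Q$. This is impossible for $\lambda$ near one, because $e_{\rm odd}(V_Q)>-1$. If $\mu_1=0$, then (3) at $c=0$ has a negative left side and a zero right side. Hence a minimizer is a dipole. Every dipole gives an admissible potential, so the minimizer has least action.

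*The infimum is attained.* The potential $V_Q(|x|-L,y)$ dominates a translate of $V_Q$, so it has $e\le-1$. It has $e_{\rm odd}\le-\lambda$ for large $L$, and its value of $\Phi$ is $2\int_{x>-L}F^*(V_Q)$. Therefore $M_\lambda<2S_1$.

Take $\lambda$ so close to one that $2S_\lambda>S_1$, and apply the compactness argument to a minimizing sequence. If the points $X_n$ of the lowest eigenfunctions were unbounded, the pair $\pm X_n$ would give $M_\lambda\ge2S_1$. So they are bounded, and the weak limit $V$ has $e(V)\le-1$. If the points of the lowest odd eigenfunctions were unbounded, we would get $M_\lambda\ge S_1+2S_\lambda>2S_1$. So $e_{\rm odd}(V)\le-\lambda$ as well, and $V$ is a minimizer. This proves part (a).

### C. Structure near the end frequency

From now on we consider a sequence of dipoles with $\lambda\to1$. We omit the index and pass to subsequences freely. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of the index.

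The functions $U$ and $\nabla U$ are uniformly bounded. Otherwise, divide $U$ by its maximum and translate to a maximum point with $x\ge0$. By the strong maximum principle, one component of the limit is positive on a half-plane. There $V\to1/s>1$ locally uniformly, which contradicts $H\ge-1$. The gradient bound follows from (1).

We call the sequence *tight* if the sets $\{\rho\ge1/10\}$ can be covered by a bounded number of unit discs. These sets are nonempty, since $\max V>1$. For a tight sequence, group the discs into clusters around mutually diverging *centers* $X_j$. Outside fixed discs about the centers we have $V\le1/10$. The comparison principle then gives
$$
|v|\lesssim\|v\|_\infty\sum_je^{-0.9|X-X_j|} \tag{5}
$$
for every eigenfunction $v$ with frequency in $[\lambda,1]$. In particular, $P_u$ and $P_w$ are bounded.

The limit of $U(\cdot+X_j)$ is a nonzero solution of (1) with $\lambda=1$, and its operator $H$ is bounded below by $-1$. Both components are therefore multiples of one positive ground state. After adjusting the centers,
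$$
U(\cdot+X_j)\to(a_j,b_j)Q,\qquad a_j^2+b_j^2=1 .
$$
The set of centers can be chosen symmetric in both axes.

In the same way, an eigenfunction in (5) with bounded norm satisfies
$$
v(\cdot+X_j)\to c_jQ,\qquad \|v\|^2\to P\sum_jc_j^2, \tag{6}
$$
and inner products converge accordingly. Applied to $w/\|w\|$, this shows that some center lies off the $y$ axis.

Dipoles of least action form a tight sequence, because each point with $\rho\ge1/10$ carries a fixed amount of action nearby. Each center contributes $S_1$, while the action is below $2S_1$. These dipoles therefore have exactly two centers, $(\pm L,0)$.

We shall need four estimates. Put $k_\omega(X)=(1+|X|)^{-1/2}e^{-\sqrt\omega|X|}$ and $k=k_\lambda$, and write $k_\omega(t)$ for the value at $|X|=t$.

*Fields.* For $\lambda\le\omega\le1$,
$$
G_\omega+|\nabla G_\omega|\lesssim(1+|X|^{-1})k_\omega,\qquad k_\omega(X-Y)\lesssim k_\omega(X)(1+|Y|)^{1/2}e^{|Y|}. \tag{7}
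$$
Let $D$ be the set of points whose nearest center is $X_j$, and let $v$ be as in (6). By (5), $|Vv|\lesssim e^{-2.7|X-X_j|}$ on $D$. Convolution gives
$$
|v_D|+|\nabla v_D|\lesssim k_\omega(X-X_j),\qquad V\le\rho\lesssim\sum_jk(X-X_j)^2. \tag{8}
$$

*Line integrals.* If the line $x=c$ is at distance at least $t\ge1$ from all centers, (8) yields
$$
\int F(\rho(c,y))\,dy\lesssim k(t)^4\sqrt t. \tag{9}
$$

*Overlaps.* If $|Y|=R\to\infty$, then
$$
\int k(X)^2k(X-Y)^2dX\lesssim k(R)^2\sqrt R, \tag{10}
$$
$$
\int k_1(X)^2k(X-Y)^2dX=o\big(k(R)^2\sqrt R\big)\quad\text{if }\epsilon R\to\infty. \tag{11}
$$
To see this, put $r=|X|$ and $r'=|X-Y|$, and use elliptic coordinates $r+r'=R\cosh\mu$, $r-r'=R\cos\theta$. Then $dX=rr'\,d\mu\,d\theta$, so the integral in (10) is at most $2\pi K_0(2\sqrt\lambda R)$. In (11) there is an extra factor $e^{-\epsilon r}\le e^{-\epsilon R(1+\cos\theta)/2}$, whose integral over $\theta$ tends to zero.

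*Tail interactions* (as in [12]). Let $Z=(L,0)$ with $L\to\infty$ and $\epsilon L\to0$. Put $\tau=G_1(2Z)\asymp k(2L)$, and let a bar denote reflection in $x$. Suppose that $|g|,|g'|\lesssim e^{-2.7|X-Z|}$, and that pointwise
$$
g(\cdot+Z)\to aV_QQ,\qquad g'(\cdot+Z)\to a'V_QQ .
$$
Then, uniformly for $\lambda\le\omega\le1$,
$$
\langle g,N*\bar g'\rangle=(aa'A^2+o(1))\,\tau,\qquad A=\int V_QQ\,e^{x}dX, \tag{12}
$$
for each of the kernels
$$
N=G_\omega,\qquad \Gamma_\omega,\qquad \frac{xG_\omega}{2L},\qquad \frac{G_\omega*G_\omega}{L}. \tag{13}
$$
Indeed, $G_\omega*G_\omega=|X|K_1(\sqrt\omega|X|)/(4\pi\sqrt\omega)$. The asymptotics of Bessel functions give $N(2Z+Y)/\tau\to e^{-Y_1}$ for all four kernels. Dominated convergence applies by (7). The unit disc about the singularity of $N$ contributes only $O(e^{-4L})$.

## III. Linear instability of dipole solitons

Perturb $U$ to $U+h+ig$, with $h$ and $g$ real. Solutions of the linearized equations that are proportional to $e^{\sigma z}$ satisfy
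$$
\sigma h=\mathcal L_-g,\qquad \sigma g=-\mathcal L_+h, \tag{14}
$$
where
$$
\mathcal L_-=\mathrm{diag}(H+1,H+\lambda),\qquad \mathcal L_+=\mathcal L_--B^*B,\qquad Bh=\sqrt{2f'(\rho)}\;U\cdot h .
$$
We use three invariant sectors $\mathcal S$, $\mathcal X$ and $\mathcal Y$. They consist of the pairs with the parities of $U$, $U_x$ and $U_y$, respectively. For a bounded Lipschitz function $\chi$, the equation $\mathcal L_-U=0$ gives
$$
\langle\mathcal L_+\chi U,\chi U\rangle=\int|\nabla\chi|^2\rho-2\int f'(\rho)\rho^2\chi^2. \tag{15}
$$

### A. Instability criteria

For $\sigma>0$, define
$$
\mathcal K(\sigma)=B\mathcal L_-(\mathcal L_-^2+\sigma^2)^{-1}B^* .
$$
This operator is compact, self-adjoint and norm-continuous in $\sigma$, and it tends to zero as $\sigma\to\infty$. If $\mathcal K(\sigma)\xi=\xi\ne0$, then $g=\sigma(\mathcal L_-^2+\sigma^2)^{-1}B^*\xi$ and $h=\mathcal L_-g/\sigma$ solve (14). Continuity of the top eigenvalue gives the following.

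**Criterion 1.** If $\langle\mathcal K(\sigma_0)\xi,\xi\rangle>\|\xi\|^2$ for some $\xi$ and some $\sigma_0>0$, then (14) has an eigenvalue $\sigma>\sigma_0$.

The second criterion is a form of the theorem of Jones and Grillakis [13,14].

**Criterion 2.** Suppose that $\mathcal L_-$ has exactly $n$ nonpositive eigenvalues in a sector, counted with multiplicity. If $\mathcal L_+$ is negative definite on a subspace of that sector of dimension $n+1$, then (14) has an eigenvalue $\sigma>0$.

To prove it, let $\mathcal L_-^{-1}$ be the inverse on the complement of the kernel, extended by zero. For $h$ in the subspace, put $\xi=Bh$ and $\eta=h-\mathcal L_-^{-1}B^*\xi$. Choose $h\ne0$ so that $B^*\xi$ is orthogonal to the kernel of $\mathcal L_-$ and $\eta$ is orthogonal to its negative eigenfunctions. These are $n$ linear conditions. Then
$$
0\le\langle\mathcal L_-\eta,\eta\rangle=\langle\mathcal L_+h,h\rangle-\|\xi\|^2+\langle\mathcal L_-^{-1}B^*\xi,B^*\xi\rangle .
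$$
The last term therefore exceeds $\|\xi\|^2$. It is the limit of $\langle\mathcal K(\sigma)\xi,\xi\rangle$ as $\sigma\to0$, so Criterion 1 applies.

### B. Reduction to three configurations

Suppose that part (b) is false. Then there is a sequence of dipoles with $\lambda\to1$ and without positive eigenvalues.

In the sector $\mathcal S$, the operator $\mathcal L_-$ is nonnegative with kernel spanned by $(u,0)$ and $(0,w)$, so $n=2$. Take a point of the closed first quadrant where $\rho\ge1/10$. Let $\chi$ be the logarithmic cutoff that equals one on the unit disc about this point and vanishes beyond radius $r_0$. Restrict it to the quadrant and extend it evenly.

The first term in (15) is then $O(1/\ln r_0)$. The second is bounded away from zero, by the gradient bound. So (15) is negative for a large fixed $r_0$. By Criterion 2, the quadrant cannot contain three such points at mutual distances greater than $2r_0$. Hence the sequence is tight, with at most two centers in the closed quadrant.

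In the sector $\mathcal Y$ we have $\mathcal L_->0$, so Criterion 2 forces $\mathcal L_+\ge0$. Also $\mathcal L_+U_y=0$. The off-diagonal entry $-2f'uw$ of $\mathcal L_+$ is negative in the open quadrant. Replacing $U_y$ there by $(|u_y|,|w_y|)$ does not increase the quadratic form, so it gives another element of the kernel.

By the strong maximum principle, $u_y$ and $w_y$ do not vanish in the open quadrant. Thus $\rho$ decreases in $|y|$, and all centers lie on the $x$ axis. Since some center lies off the $y$ axis, there are two, three or four centers in total. We treat these cases in turn.

### C. Two humps

Consider any tight sequence with centers $\pm Z$, where $Z=(L,0)$. Normalize
$$
\phi=u\sqrt{2P/P_u},\qquad \psi=w\sqrt{2P/P_w}.
$$
By (6), both functions tend to $Q$ near $Z$. Inequality (4), with $\chi=\operatorname{sgn}x$ for $|x|\ge1$, gives $\epsilon\lesssim e^{-L}$. So (12) applies.

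Use the subscript $+$ for the region $x>0$, and put $p=V_+\phi$ and $q=V_+\psi$. Then $\phi=\phi_++\bar\phi_+$ and $\psi=\psi_+-\bar\psi_+$. Identity (2) reads
$$
\epsilon\langle\phi_+,\psi_+\rangle=\langle q,G_1*\bar p\rangle+\langle p,G_\lambda*\bar q\rangle .
$$
Therefore
$$
\epsilon P\sim2A^2\tau,\qquad 2L\sim\ln(1/\epsilon). \tag{16}
$$

*Amplitudes.* Choose $\beta$ so that $\delta=\psi_+-\beta\phi_+$ is orthogonal to $Q(\cdot-Z)$. Then $\beta\to1$, and
$$
(-\Delta+1-V_+)\delta=\epsilon\psi_+-V_+(\bar\psi_++\beta\bar\phi_+).
$$
The right side is $O(\tau)$ in $L^2$, by (7), (8) and (16). Since $V_+(\cdot+Z)\to V_Q$ uniformly, the operator on the left is uniformly positive on the complement of $Q(\cdot-Z)$. Hence $\|\delta\|_{H^2}\lesssim\tau$, and so $\|\delta\|_\infty\lesssim\tau$.

The normalization gives
$$
\|\phi_+\|^2=P-\langle\phi_+,\bar\phi_+\rangle,\qquad \|\psi_+\|^2=P+\langle\psi_+,\bar\psi_+\rangle .
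$$
By (12) with the last kernel in (13), both overlaps are asymptotic to $A^2L\tau\sim P\epsilon L/2$. Since $\|\psi_+\|^2=\beta^2\|\phi_+\|^2+O(\tau)$, we obtain
$$
\beta^2=1+\epsilon L+o(\epsilon L). \tag{17}
$$

*Force balance.* Define the symmetric form $\Lambda_\omega(g,g')=\langle g,\Gamma_\omega*\bar g'\rangle$. By (3) at $c=0$ and (9),
$$
P_u\Lambda_1(p,p)-P_w\Lambda_\lambda(q,q)=O(\tau^2). \tag{18}
$$
Both forms are asymptotic to $A^2\tau$, and $P_u+P_w\to2P$. Hence $P_u,P_w\to P$, and $U(\cdot\pm Z)\to2^{-1/2}(Q,\pm Q)$.

For the next order, note that
$$
|q-\beta p|=V_+\left|\delta-\bar\psi_+-\beta\bar\phi_+\right|\lesssim k(X-Z)^2\,[\tau+k(X+Z)],
$$
while $|\Gamma_\lambda*(\bar q+\beta\bar p)|\lesssim k(X+Z)$. By (10),
$$
\Lambda_\lambda(q,q)-\beta^2\Lambda_\lambda(p,p)=\Lambda_\lambda(q-\beta p,q+\beta p)=O(\tau^2\sqrt L). \tag{19}
$$
The Fourier transform shows that $\partial_\omega\Gamma_\omega=-xG_\omega/2$. Integrating in $\omega$ and using (12),
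$$
\Lambda_\lambda(p,p)=\Lambda_1(p,p)\,[1+\epsilon L+o(\epsilon L)]. \tag{20}
$$
The relative error in (19) is $O(\epsilon\sqrt L)=o(\epsilon L)$. Equations (17)–(20) therefore give
$$
\frac{P_u}{P_w}=1+2\epsilon L+o(\epsilon L),\qquad P_u-P_w\sim P\epsilon\ln\frac1\epsilon. \tag{21}
$$

*Instability.* In the sector $\mathcal X$, the operator $\mathcal L_-$ has the eigenfunctions $(w,0)$ and $(0,u)$, with eigenvalues $\epsilon$ and $-\epsilon$. It is positive on the complement of $(0,u)$. Otherwise $H$ would have a normalized even eigenfunction $v\perp u$ with frequency in $[\lambda,1]$. By (6), $v$ would tend to the same nonzero multiple of $Q$ at both centers, contradicting $v\perp u$.

Take $\xi=\sqrt{2f'(\rho)}\,uw$, so that $\|\xi\|^2\to\gamma P$. In the spectral decomposition of $\mathcal L_-$, keep these two eigenfunctions and drop the remaining nonnegative terms. This gives
$$
\frac{\langle\mathcal K(\sigma)\xi,\xi\rangle}{\|\xi\|^2}\ge\frac{\epsilon\|\xi\|^2}{\epsilon^2+\sigma^2}\left(\frac1{P_w}-\frac1{P_u}\right)=(\gamma+o(1))\frac{\epsilon^2\ln(1/\epsilon)}{\epsilon^2+\sigma^2}.
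$$
By Criterion 1, there is an eigenvalue with $\sigma^2\ge(\gamma+o(1))\epsilon^2\ln(1/\epsilon)$. It lies in the symmetry-breaking sector $\mathcal X$. This settles the case of two centers and proves part (c).

### D. Three humps

Let the centers be $0$ and $\pm Z$, with $Z=(L,0)$. Since $w$ is odd, $U\to(Q,0)$ near the origin. We use the subscript $0$ for the strip $|x|<L/2$, and the subscripts $\pm$ for the regions $\pm x>L/2$. Put
$$
\langle g,h\rangle_0=\int V_0\,gh,\qquad m=k(L),\qquad m_1=k_1(L),
$$
and let $\|\cdot\|_0$ be the corresponding seminorm. Both $m$ and $m_1$ are $e^{-L(1+o(1))}$, and $k(2L)\asymp m^2\sqrt L$. Define
$$
W=\int\left[V_0+k_1(X)^2\right]k(X-Z)^2\,dX .
$$
By (8) and (10), $W\lesssim m^2\sqrt L$.

For $\lambda\le\omega\le1$, the operators $\sqrt{V_0}\,G_\omega\sqrt{V_0}$ converge in norm to $\sqrt{V_Q}\,G_1\sqrt{V_Q}$. The limit is compact and has the simple eigenvalue one, with eigenfunction $\sqrt{V_Q}\,Q$. Consequently,
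$$
\|h\|_0\lesssim\|h-G_\omega*(V_0h)\|_0\qquad\text{if }\langle h,u\rangle_0=0. \tag{22}
$$
For $h=w$, this gives
$$
\|w\|_0\lesssim W^{1/2},\qquad \|w_0\|_\infty\lesssim\|w\|_0\lesssim mL^{1/4}.
$$
It follows that $V_0\lesssim k_1(X)^2+k(X-Z)^2+k(X+Z)^2+m^2\sqrt L$. The integral of $k(X\mp Z)^4$ over the strip is $O(m^2/\sqrt L)$. So (11) implies
$$
W=o(m^2\sqrt L)\quad\text{if }\epsilon L\to\infty. \tag{23}
$$

*The distance between the humps.* In (3) with $c=L/2$, the term that couples $V_+w$ to $V_0w$ equals $\langle w,\partial_xw_+\rangle_0=O(W)$. With (9), this leaves
$$
I=J+O(W+m^2/\sqrt L), \tag{24}
$$
where
$$
I=\langle V_+u,\Gamma_1*(V_0u+V_-u)\rangle,\qquad J=-\langle V_+w,\Gamma_\lambda*(V_-w)\rangle .
$$
Both integrands are positive. Harnack's inequality and (8) give
$$
I\gtrsim u(Z)m_1,\qquad w(Z)^2m^2\sqrt L\lesssim J\lesssim m^2\sqrt L .
$$
Hence $u(Z)\le e^{-L/2}$. Thus $U\to(0,Q)$ near $Z$, and $J\asymp m^2\sqrt L$.

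On a large fixed disc about $Z$, Harnack's inequality gives $u\lesssim u(Z)$. Outside this disc, $V_+u\le\|u_+\|_\infty/10+O(m_1)$. Moreover $m_1\lesssim u_0(Z)\le u(Z)$. Since $\int G_1=1$, we conclude that $\|u_+\|_\infty\lesssim u(Z)$. Therefore
$$
I\lesssim u(Z)m_1+W,\qquad \langle u_+,w_+\rangle\asymp u(Z).
$$

Now apply (2):
$$
\epsilon\langle u_+,w_+\rangle=\langle V_+w,u_0+u_-\rangle-\langle V_+u,w_0+w_-\rangle .
$$
The first term on the right is $\asymp m_1$. The second is $O(mL^{1/4}u(Z)+m^2\sqrt L)=o(m_1)$. So $u(Z)\asymp m_1/\epsilon$.

From (24) we get $m_1^2/\epsilon\lesssim m^2\sqrt L$, and hence $\epsilon\sqrt L\gtrsim e^{-2\epsilon L}$. This forces $\epsilon L\to\infty$. Then (23) and (24) give the reverse bound $m^2\sqrt L\lesssim m_1^2/\epsilon$, and hence $\epsilon\sqrt L\lesssim e^{-\epsilon L}$. We have shown that
$$
\epsilon L\to\infty,\qquad \epsilon\sqrt L\to0. \tag{25}
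$$

*The spectrum of $\mathcal L_-$.* We claim that $n=1$ in the sector $\mathcal X$. Suppose instead that $H$ has an even eigenfunction $v\perp u$ with frequency $\nu\in[\lambda,1)$. By (6), we can normalize it so that $v\to0$ near the origin and $v\to Q$ near $\pm Z$. Identity (2) gives
$$
(\nu-\lambda)\langle v_+,w_+\rangle=\langle V_+w,v_0+v_-\rangle-\langle V_+v,w_0+w_-\rangle, \tag{26}
$$
where $\langle v_+,w_+\rangle\to P$.

The right side of (26) is $O(m)$. Hence $1-\nu\sim\epsilon$ and $k_\nu(L)\asymp m$. The terms containing $v_-$ and $w_-$ are $O(k(2L))$, and $\langle V_+v,w_0\rangle=\langle G_\lambda*(V_+v),w\rangle_0=O(W)$. The left side of (26) is nonnegative, so
$$
\langle\zeta,v\rangle_0\ge-Cm^2\sqrt L,\qquad \zeta=G_\nu*(V_+w). \tag{27}
$$
Here $\zeta>0$, $\|\zeta\|_0\lesssim mL^{1/4}$, and $\langle\zeta,u\rangle_0\gtrsim m$.

Write $v=\alpha u+\tilde v$ with $\langle\tilde v,u\rangle_0=0$. Then
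$$
\tilde v-G_\nu*(V_0\tilde v)=v_++v_-+\alpha r, \tag{28}
$$
where
$$
r=G_\nu*(V_0u)-u=(G_\nu-G_1)*(V_0u)-u_+-u_- .
$$
We have $\|u_\pm\|_\infty\lesssim e^{-L/2}=o(\epsilon)$. The resolvent identity therefore gives $\|r\|_0\lesssim\epsilon$ and $\langle r,u\rangle_0\sim\epsilon P$. By (22),
$$
\|\tilde v\|_0\lesssim mL^{1/4}+|\alpha|\epsilon .
$$

Pairing (28) with $V_0u$ gives
$$
\alpha\langle r,u\rangle_0=-2\langle V_+v,G_\nu*(V_0u)\rangle-\langle\tilde v,r\rangle_0 .
$$
The first inner product on the right is positive and $\asymp m$. Indeed, $V_+v\to V_QQ>0$ near $Z$, and the negative part of $v$ contributes $o(m)$ by (7) and dominated convergence. The second inner product is $O(\epsilon mL^{1/4}+|\alpha|\epsilon^2)$. By (25), it follows that $-\alpha\asymp m/\epsilon$, and so $\|\tilde v\|_0\lesssim mL^{1/4}$. Therefore
$$
\langle\zeta,v\rangle_0\le-c\,m^2/\epsilon+Cm^2\sqrt L
$$
for some $c>0$. Since $\epsilon\sqrt L\to0$, this contradicts (27). The claim is proved.

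*Instability.* Let $\chi(x)$ be odd, zero for $|x|\le L/2$, equal to one for $x\ge L/2+1$, and linear in between. The pairs $h=(0,u)$ and $h'=\chi U$ belong to $\mathcal X$. By (15), and because $u\lesssim e^{-L/2}$ for $|x|\ge L/2$,
$$
\langle\mathcal L_+h,h\rangle\le-\epsilon P_u,\qquad \langle\mathcal L_+h',h'\rangle\le-c,\qquad \langle\mathcal L_+h,h'\rangle=O(e^{-L/2}).
$$
Since $\epsilon\ge1/L$, the form is negative definite on their span. Criterion 2 gives a positive eigenvalue.

### E. Four humps

Let the centers be $\pm X_1$ and $\pm X_2$, with $X_1=(\ell,0)$ and $X_2=(L,0)$. Both $\ell$ and $d=L-\ell$ tend to infinity, and the limiting amplitudes $a_j,b_j$ at $X_j$ are nonnegative. As in Sec. III C, inequality (4) gives $\epsilon\ell\to0$.

First take $c=0$ in (3). The terms involving an outer hump are $O(k(\ell+L))=o(k(2\ell))$. By (9), the right side is also $o(k(2\ell))$. Applying (12) to the inner pair gives $a_1^2=b_1^2$. Hence $a_1=b_1=2^{-1/2}$.

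Next take $c=(\ell+L)/2$. All contributions from sources in $x>0$ are nonnegative. Those involving sources in $x<0$ are $O(k(\ell+L))=o(k(d))$, and the right side is $o(k(d))$ by (9). Keeping only the unit discs about $X_1$ and $X_2$, we find
$$
a_2k_1(d)+b_2k(d)=o(k(d)).
$$
Thus $b_2=0$, $a_2=1$ and $\epsilon d\to\infty$.

Finally, use (4) with an odd $\chi$ that vanishes for $|x|\le c$ and equals one for $x\ge c+1$. Since $a_2=1$, it gives $\epsilon\lesssim e^{-d/2}$, which contradicts $\epsilon d\to\infty$. So no such sequence exists.

All three cases of Sec. III B lead to a contradiction. This proves part (b) and completes the proof of the theorem.

## IV. Summary and discussion

We have shown that, for every saturation parameter $0<s<1$, dipole vector solitons exist near the end frequency and are all linearly unstable there. The conjecture of [3] is therefore false. Part (b) assumes no bound on the power and no variational property. It applies to any continuation of the family of [3] that comes close to $\lambda=1$, so we do not need to prove that this family coincides with the dipoles of least action.

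For the dipoles of least action, the instability comes from the power imbalance (21), which exceeds the frequency splitting by the unbounded factor $2L$. The incoherent attraction between the humps enters through (19). In the plane it is smaller than the leading term by a factor of order at least $\sqrt L$. In one dimension the overlap integral corresponding to (10) is of the same order as the leading term, and our argument does not apply.

The proof gives no explicit value of $\lambda_*(s)$. Since $L$ grows only logarithmically in $1/\epsilon$, the asymptotic regime may begin extremely close to $\lambda=1$. Our results thus do not conflict with the simulations of [3] for $\lambda\le0.85$, or with the robustness reported in [1,2]. Locating the first frequency at which the dipole family loses stability remains an open problem.
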